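# Optimality of Least Squares and Maximum Likelihood for Shape Constraints Defined by Level Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when least squares (LS) and maximum likelihood are minimax optimal over classes too large for the entropy integral to converge. First, we show that if a class of $[0,1]$-valued functions is closed under composition with nondecreasing maps, then LS is minimax optimal up to a factor $C\log n$ on every fixed design. The constant is universal, and neither convexity nor any entropy bound is assumed. This covers isotonic regression on every partial order, quasi-convex regression, and monotone single-index and permutation-based models. The factor $\log n$ is attained. Second, for random design we determine the risk of LS over every such class up to logarithmic factors: it is the minimax risk plus the normalized Vapnik–Chervonenkis entropy of the level sets. This gives a necessary and sufficient condition for optimality. The corresponding upper bound holds for maximum likelihood estimation of a bounded density. Finally, for an arbitrary convex class we show that the only obstruction to optimality is the local Gaussian width of its extreme points.

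## 1 Introduction

A function $f^*$ on a set $\mathcal X$ is known to lie in a class $\mathcal F$, and we observe $Y_i=f^*(X_i)+\xi_i$ for $i=1,\dots,n$. The first estimator one would try is Least Squares (LS),
$$\widehat f\in\operatorname*{argmin}_{f\in\mathcal F}\sum_{i=1}^n (Y_i-f(X_i))^2 .$$
When the data are drawn from an unknown density in a class $\mathcal P$, its counterpart is the Maximum Likelihood Estimator (MLE),
$$\widehat p\in\operatorname*{argmax}_{p\in\mathcal P}\sum_{i=1}^n\log p(X_i).$$

The minimax risk of these problems depends on the size of the class at one scale. Under standard conditions [YB99] it is the solution $\epsilon_*^2$ of
$$\log N(\mathcal F,\epsilon_*)\asymp n\epsilon_*^2, \tag{1}$$
where $N$ is the covering number. The classical analysis of LS and the MLE also involves the finer scales, through the equation
$$\int_{c\epsilon^2}^{\epsilon}\sqrt{\log N(\mathcal F,\delta)}\,d\delta\asymp\sqrt n\,\epsilon^2 , \tag{2}$$
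with empirical or bracketing covering numbers. In the *non-Donsker regime*, where the entropy grows faster than $\delta^{-2}$, (2) has a larger solution than (1). Birgé and Massart [BM93] showed that this loss can be real. Kur, Dagan and Rakhlin [KDR19] showed that it does not occur for log-concave density estimation or for bounded convex regression on a ball. They left open the problem of finding general geometric conditions, sufficient and if possible necessary, for optimality in this regime.

Their method computes both sides. A polynomial bound on the bracketing entropy of the level sets gives a rate for the estimator, which is then compared with a separately proved lower bound. We instead compare the estimator with the minimax risk directly, without computing either. Our condition is
$$f\in\mathcal F\ \text{ and }\ \phi:[0,1]\to[0,1]\text{ nondecreasing}\quad\Longrightarrow\quad\phi\circ f\in\mathcal F. \tag{3}$$
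It holds for every shape constraint that restricts only the level sets of $f$.

Under (3) and fixed design, LS is always optimal up to one logarithm. Under random design, up to logarithmic factors,
$$\text{risk of LS}\ \approx\ \text{minimax risk}+\frac1n\,\mathbb E\log\#\{\text{subsets of the sample cut out by level sets}\}.$$
In particular, it makes no difference whether the entropy integral converges.

The proofs start from the identity
$$f=\tfrac12\min(2f,1)+\tfrac12\max(2f-1,0). \tag{4}$$
Both functions on the right belong to $\mathcal F$. Iterating (4) gives a martingale that stays in $\mathcal F$ and reaches an indicator after logarithmically many steps. We follow this martingale with a single net at the minimax scale, so finer scales never appear. A convex class has a similar martingale, which ends at an extreme point.

## 2 Main Results

Throughout, $n\ge2$, and $c,C$ are positive universal constants that may change between occurrences. We write $\langle u,v\rangle_n=\frac1n\sum_i u(X_i)v(X_i)$, with norm $\|\cdot\|_n$, and treat $\xi$ and $Y$ as functions on the sample.

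In *fixed design* the $X_i$ are arbitrary points, possibly repeated, and the $\xi_i$ are independent $N(0,\sigma^2)$. In *random design* the $X_i$ are i.i.d. from $\mathbb P$, and the $\xi_i$ are independent $N(0,1)$ and independent of the $X_i$. Define
$$\mathcal R_n(\bar f,\mathcal F)=\sup_{f^*\in\mathcal F}\mathbb E\|\bar f-f^*\|_n^2,\qquad \mathcal R_{\mathbb P}(\bar f,\mathcal F)=\sup_{f^*\in\mathcal F}\mathbb E\|\bar f-f^*\|_{L_2(\mathbb P)}^2 .$$
The minimax risks are $\mathcal M_n=\inf_{\bar f}\mathcal R_n$ in fixed design and $\mathcal M_{\mathbb P}=\inf_{\bar f}\mathcal R_{\mathbb P}$ in random design. Estimators and suprema are assumed measurable.

**Definition 1.** A nonempty class $\mathcal F$ of measurable functions $\mathcal X\to[0,1]$ is *ordinal* if it satisfies (3). Its family of level sets is $\mathcal C=\{A:1_A\in\mathcal F\}$.

The $[0,1]$-valued members of each of the following families form an ordinal class:

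- isotonic functions for any partial order;
- unimodal, quasi-convex or quasi-concave functions;
- monotone single-index functions $\phi(\langle\theta,x\rangle)$;
- matrices and tensors that are isotonic after unknown permutations of their axes.

An LS estimator always exists, because the restriction of an ordinal class to a sample is a finite union of closed simplices. The results hold for every choice of minimizer.

**Theorem 1.** *For every ordinal class, every fixed design and every $0<\sigma\le1$,*
$$\mathcal R_n(\widehat f,\mathcal F)\le C\,\mathcal M_n\log(e/\mathcal M_n).$$
*In particular, $\mathcal R_n(\widehat f,\mathcal F)\le C\mathcal M_n\log n$ when $\sigma=1$. Furthermore, for infinitely many $n$ there are a partial order and a design for which isotonic regression with $\sigma=1$ satisfies*
$$\mathcal R_n(\widehat f,\mathcal F)\ge c\,\mathcal M_n\log n.$$

**Remark 1.** For isotonic regression, the upper bound also holds for the usual estimator, which does not impose the range $[0,1]$ (see the Supplementary). Some restriction on $\sigma$ is needed, since isotonic LS can be suboptimal under large noise [PN24].

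We turn to random design. Let $S(\mathcal C)$ be the number of distinct vectors $(1_A(X_i))_{i\le n}$ with $A\in\mathcal C$. The Vapnik–Chervonenkis entropy is
$$\Gamma_n=\mathbb E\log S(\mathcal C).$$

**Theorem 2.** *For every ordinal class and every design distribution $\mathbb P$,*
$$c\Big(\mathcal M_{\mathbb P}+\frac{\Gamma_n}{n\log^{7/2}n}\Big)\le \mathcal R_{\mathbb P}(\widehat f,\mathcal F)+\mathcal R_n(\widehat f,\mathcal F)\le C\Big(\mathcal M_{\mathbb P}\log^2n+\frac{\Gamma_n}{n}\Big).$$
*Moreover, some estimator satisfies $\mathcal R_{\mathbb P}+\mathcal R_n\le C\mathcal M_{\mathbb P}\log n$.*

Thus, up to logarithmic factors, **LS is optimal in the population and empirical norms together if and only if $\Gamma_n\lesssim n\mathcal M_{\mathbb P}$.**

**Remark 2.** Suppose that $N_{[\,]}(\delta)$ brackets of $\mathbb P$-measure at most $\delta$ cover $\mathcal C$. Then $\mathbb ES(\mathcal C)\le N_{[\,]}(\delta)\,\mathbb E2^{\mathrm{Bin}(n,\delta)}$, so
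$$\Gamma_n\le\log N_{[\,]}(\delta)+n\delta.$$
It therefore suffices that $\log N_{[\,]}(\delta)\lesssim n\delta$ at the single scale $\delta=\mathcal M_{\mathbb P}$. This is a one-sided, one-scale form of the condition in [KDR19], without polynomial growth.

The term $\Gamma_n$ cannot be dropped. For the functions that are constant off a finite set, with $\mathbb P$ uniform on $[0,1]$, we have $\mathcal M_{\mathbb P}\asymp1/n$ and $\Gamma_n=n\log2$.

For density estimation, fix a probability measure $\mu$, an ordinal class $\mathcal F$ and $B\ge2$. Let
$$\mathcal P=\Big\{Bf:\ f\in\mathcal F,\ \int Bf\,d\mu=1\Big\}.$$
Write $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2d\mu$, and let $\mathcal M_{h^2}$ be the minimax risk over $\mathcal P$ in this loss. The densities need not be bounded away from zero.

**Theorem 3.** *Let the sample have density $p^*\in\mathcal P$, and compute $\Gamma_n$ under $p^*$. Every estimator $\widehat p\in\mathcal P$ whose likelihood is at least that of $p^*$ satisfies*
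$$\mathbb E\,h^2(\widehat p,p^*)\le C_B\Big(\big(\mathcal M_{h^2}+\tfrac1n\big)\log^3n+\frac{\Gamma_n}{n}\log n\Big),$$
*where $C_B$ depends only on $B$.*

**Remark 3.** The upper bounds for regression likewise use only that $\widehat f\in\mathcal F$ and $\|Y-\widehat f\|_n\le\|Y-f^*\|_n$. They therefore apply to LS over any class $\mathcal G$ of $[0,1]$-valued functions, with $\mathcal F=\{\phi\circ g:g\in\mathcal G,\ \phi\text{ nondecreasing}\}$. In fixed design with $\sigma=1$, LS over $\mathcal G$ is optimal up to $C\log n$ whenever this enlargement preserves the minimax rate.

The last theorem concerns an arbitrary compact convex set $\mathcal F\subset\mathbb R^n$ in fixed design. Let $D>0$ be its diameter in $\|\cdot\|_n$ and $\mathcal E$ its set of extreme points. Put
$$\omega=\sup_{g\in\mathcal F}\ \mathbb E\sup\big\{\langle\xi,v\rangle_n:\ v\in\mathcal E,\ \|v-g\|_n^2\le8\mathcal M_n\big\}, \tag{5}$$
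omitting those $g$ for which the inner set is empty. Let $\mathcal R^*$ be the supremum, over closed convex $\mathcal G\subseteq\mathcal F$, of the worst-case risk on $\mathcal G$ of LS over $\mathcal G$.

**Theorem 4.** *For every $\sigma>0$,*
$$c\big(\mathcal M_n+\min(\omega,D^2)\big)\le\mathcal R^*\le C\Big(\mathcal M_n\log^{3/2}(eD^2/\mathcal M_n)+\min(\omega,D^2)\Big).$$

So a bound on the local width of the extreme points is necessary and sufficient, up to logarithms, for LS to attain the rate $\mathcal M_n$ on all convex submodels.

**Corollary 1.** *If $\mathcal F$ is the convex hull of a subset of $\{0,1\}^n$ with at least two points, and $\sigma\le1$, then*
$$\mathcal R_n(\widehat f,\mathcal F)\le C\mathcal M_n\log^{3/2}(e/\mathcal M_n).$$

This includes the Birkhoff, matching and matroid polytopes, and the convex hull of any family of binary classifiers.

All the upper bounds rest on one lemma. Let $\|\cdot\|$ be the $L_2$ seminorm of a probability measure. We say that $\mathcal F$ has *local entropy at most $H$ above scale $\epsilon$*, where $H\ge1$, if for every $\rho\ge\epsilon$ each ball of radius $3\rho$ contains at most $e^H$ elements of $\mathcal F$ at mutual distances at least $\rho$. For an ordinal class we set $D=1$ and $\mathcal E=\{1_A:A\in\mathcal C\}$.

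**Lemma 1.** *Let $\mathcal F$ be ordinal, or compact and convex in $\mathbb R^n$, with local entropy at most $H$ above scale $\epsilon$. Put $K=\max(1,\lceil\log_2(D^2/\epsilon^2)\rceil)$. There are a finite set $\mathcal N\subseteq\mathcal F$, a map $\pi:\mathcal F\to\mathcal N$ and a finite set $\mathcal W$ of functions with the following properties.*

1. *$\log|\mathcal N|\le KH$, and $\|f-\pi f\|\le\epsilon$ for all $f\in\mathcal F$.*
2. *For each $f\in\mathcal F$ there are random elements $W\in\mathcal W$ and $v\in\mathcal E$ such that, pointwise,*
$$f-\pi f=\mathbf EW+\mathbf E(v-\pi v),\qquad\text{and}\qquad \mathbf E\|W\|^2\le16K\epsilon^2 .$$
3. *In the ordinal case, $\log|\mathcal W|\le5KH$ and the members of $\mathcal W$ are bounded by $K+1$ in absolute value. In the convex case, $\log|\mathcal W|\le5K^2H$.*

Here $\mathbf E$ averages over auxiliary randomness unrelated to the data.

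## 3 Prior Work

**General theory.** For convex classes in fixed design, Chatterjee [C14] described the risk of LS through local Gaussian widths, and Neykov [N23] described the minimax risk through local entropy. Prasadan and Neykov [PN24] showed that optimality of LS is equivalent to a Lipschitz property of the local width. Kur, Putterman and Rakhlin [KPR23] showed that suboptimality must come from bias. Applying these criteria requires estimating a width or a bias in the model at hand. Theorem 1 requires only the closure property (3), and it allows nonconvex classes.

**Set-structured models.** The closest results are [KDR19] and Han [H21]. Both reduce to empirical processes indexed by sets, and their rates come from polynomial bounds on bracketing entropy. The idea that level sets explain optimality in the non-Donsker regime is theirs. For particular models their bounds have fewer logarithms than ours. Neither paper gives a comparison with the minimax risk for all classes, or a necessary condition.

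**Isotonic and permutation-based models.** LS is known to be optimal up to logarithms on lattices [CGS18, HWCS19] and in statistical seriation [FMR19]. General directed acyclic graphs are considered in [HWCS19, DZ20]. To our knowledge, optimality of LS on every partial order has not been published before.

**Convex hulls.** In the convex case of Lemma 1 we begin with Maurey's sampling argument [P81]. Milman and Szarek [MS00], followed by Artstein, Milman and Szarek [AMS03], controlled the local width of a polytope, up to logarithms, by its number of vertices and one covering number. The convex case of Lemma 1 is a relative of their result, with the vertex count replaced by a local width. Zhang [Z13] obtained nearly minimax estimators for linear images of $\ell_1$ balls. The lower bound in Theorem 4 uses a cone construction similar to the pyramids of [PN24].

**Vapnik–Chervonenkis entropy.** The condition $\Gamma_n=o(n)$ is necessary and sufficient for the uniform law of large numbers over $\mathcal C$ [VC71]. Theorem 2 shows that the same quantity decides optimality of LS.

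## 4 Discussion: why one scale is enough

This section is heuristic and is not used in the proofs.

Consider a family of small perturbations of $f$, with squared norm $\delta^2$ and entropy $H$. Cut the range of $f$ into $k$ intervals, and stretch one of them to $[0,1]$. A typical interval retains entropy $H/k$, while the squared norm becomes $k\delta^2$. The product $\delta\sqrt H$, which is the contribution of this scale to (2), is unchanged. By (3), the stretched family still lies in $\mathcal F$. A fine scale that harms LS can therefore be exchanged for a coarser one that harms every estimator.

The exchange stops when the perturbations become differences of indicators. For these, the squared $L_2$ norm equals the $L_1$ norm, so they are harmless in fixed design. In random design, sets that are close under $\mathbb P$ may be far apart on the sample, and $\Gamma_n$ measures this effect.

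Closure under nondecreasing *convex* maps alone is not enough. Bounded convex functions have this weaker property, yet LS is polynomially suboptimal on a cube of dimension at least five [KGGS24].

We do not claim that the logarithmic powers in Theorems 2–4 are sharp. The necessity statements also have a precise scope: Theorem 2 concerns the sum of the two losses, and Theorem 4 concerns all convex submodels.

## 5 Preliminaries and notations

Put $\tau^2=\sigma^2/n$, with $\sigma=1$ in random design. The Kullback–Leibler divergence between the laws of the data under $f$ and $g$ is $\|f-g\|^2/(2\tau^2)$. Here the norm is $\|\cdot\|_n$ in fixed design and $L_2(\mathbb P)$ in random design. We write $\mathbb P_n$ for the empirical measure and use the following standard facts.

**(F1)** If $\mathbb Ee^{t(G_j-\mathbb EG_j)}\le e^{t^2s^2/2}$ for all real $t$ and $j\le N$, then
$$\mathbb E\max_jG_j\le\max_j\mathbb EG_j+s\sqrt{2\log N}.$$
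If the $G_j$ are also centered, then $\mathbb E\max_jG_j^2\le Cs^2\log(2N)$. An $s$-Lipschitz function of a standard Gaussian vector satisfies the hypothesis and has variance at most $s^2$ [BLM13].

**(F2)** The projection of $\xi$ onto a closed convex cone has norm at least $\langle\xi,v\rangle/\|v\|$ for every nonzero $v$ in the cone.

**(F3)** (Fano's inequality.) If $N\ge2$ parameters are $\delta$-separated and their laws have pairwise divergences at most $\kappa$, then the minimax squared risk is at least
$$\frac{\delta^2}4\Big(1-\frac{\kappa+\log2}{\log N}\Big).$$

**(F4)** For any nonempty family of sets, $\log\mathbb ES\le(\mathbb E\log S)/\log2$ [BLM00]. By Sauer's lemma, $S\le(n+1)^V$, where $V$ is the largest number of sample points that the family shatters.

**(F5)** Let $\ell_f(x)=\varphi(x,f(x))$ be integrable, with $\varphi(x,\cdot)$ $L$-Lipschitz. For any deterministic function $a(f)$ and independent random signs $\eta_i$,
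$$\mathbb E\sup_f\big[\pm(\mathbb P_n-\mathbb P)\ell_f-a(f)\big]\le\mathbb E\sup_f\big[2L\langle\eta,f\rangle_n-a(f)\big].$$
This is symmetrization followed by the contraction principle with an additive term [MZ03].

The next lemma turns the minimax risk into an entropy bound. Its proof is a standard application of (F3) and appears in the Supplementary.

**Lemma 2.** *(a) Let $\mathcal F$ be ordinal or convex, with minimax risk $\mathcal M$ in either regression model. Then $\mathcal M\ge c\min(D^2,\tau^2)$, and $\mathcal F$ has local entropy at most $H=36\epsilon^2/\tau^2+2$ above scale $\epsilon=\sqrt{8\mathcal M}$.*

*(b) In the setting of Theorem 3, $\mathcal F$ has local entropy at most $36n\epsilon^2+5$ in $L_2(\mu)$ above scale $\epsilon=(1536\mathcal M_{h^2}+1/n)^{1/2}$.*

## 6 Proof of Theorem 1, Upper Bound

We treat ordinal and convex classes together. For an ordinal class, define $\omega$ by (5), with $\mathcal E$ the set of its indicators.

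**Lemma 3.** *In fixed design, let $\mathcal F$ be ordinal or compact convex, with $\tau\le D$. Every estimator $\widehat f\in\mathcal F$ with $\|Y-\widehat f\|_n\le\|Y-f^*\|_n$ satisfies*
$$\mathbb E\|\widehat f-f^*\|_n^2\le C\big(\mathcal M_n\log^{\alpha}(eD^2/\mathcal M_n)+\omega\big),$$
*where $\alpha=1$ in the ordinal case and $\alpha=3/2$ in the convex case.*

*Proof.* Apply Lemma 1 with $\epsilon$ and $H$ from Lemma 2(a). Since $\tau\le D$, we have $\tau^2H\le C\epsilon^2$. Also $K\le C\log(eD^2/\mathcal M_n)$.

For a finite set $\mathcal U$, let $Z(\mathcal U)$ be the maximum of $|\langle\xi,u\rangle_n|/\|u\|_n$ over its nonzero elements, or zero if there are none. By (F1),
$$\mathbb EZ(\mathcal U)^2\le C\tau^2\log(2|\mathcal U|).$$

Let $\Omega=\sup_{f\in\mathcal F}\langle\xi,f-\pi f\rangle_n$. Property 2 of Lemma 1 gives
$$\Omega\le4\sqrt K\,\epsilon\,Z(\mathcal W)+\max_{g\in\mathcal N}\ \sup_{v\in\mathcal E:\ \pi v=g}\langle\xi,v-g\rangle_n .$$
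Each inner supremum over a nonempty set has mean at most $\omega$, and is a $\tau\epsilon$-Lipschitz function of $\xi/\sigma$. Hence, by (F1) and property 3,
$$\mathbb E\Omega\le C\sqrt K\,\epsilon\tau\sqrt{\log(2|\mathcal W|)}+\omega+\tau\epsilon\sqrt{2KH}\le CK^\alpha\epsilon^2+\omega .$$

Put $r=\|\widehat f-f^*\|_n$ and $Z=Z(\mathcal N-f^*)$. The assumption on $\widehat f$ gives
$$r^2\le2\langle\xi,\widehat f-f^*\rangle_n\le2Z(r+\epsilon)+2\Omega.$$
Therefore $r^2\le6Z^2+2\epsilon^2+4\Omega$. Finally, $\mathbb EZ^2\le C\tau^2KH\le CK\epsilon^2$. ∎

It remains to bound $\omega$ when $\mathcal E\subseteq\{0,1\}^n$. Two such vectors in a ball of radius $\epsilon=\sqrt{8\mathcal M_n}$ differ in at most $k=\min(n,\lfloor4n\epsilon^2\rfloor)$ coordinates. If $k=0$, then $\omega=0$. Otherwise, subtract one fixed vector of $\mathcal E$ in the ball, which does not change the expectation in (5). Applying (F1) to the $\binom nk2^k$ signed sums of $k$ coordinates gives
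$$\omega\le\frac1n\mathbb E\max_{|I|=k}\sum_{i\in I}|\xi_i|\le C\sigma\frac kn\sqrt{\log\frac{en}k}\le C\sigma\mathcal M_n\sqrt{\log(e/\mathcal M_n)} . \tag{6}$$

For an ordinal class with $\sigma\le1$ we have $\tau\le1=D$, so Lemma 3 and (6) prove the upper bound. For $\sigma=1$, Lemma 2(a) gives $\mathcal M_n\ge c/n$, and hence $\log(e/\mathcal M_n)\le C\log n$. ∎

## 7 Proof of Lemma 1

**The net.** Let $P(\rho)$ be the largest size of a $\rho$-separated subset of $\mathcal F$. A maximal $2\rho$-separated set is a $2\rho$-cover, so $P(\rho)\le e^HP(2\rho)$ for $\rho\ge\epsilon$. Since $2^K\epsilon>D$, we get $P(\epsilon)\le e^{KH}$.

Let $\mathcal N$ be a maximal $\epsilon$-separated set. Let $\pi f$ be the nearest point of $\mathcal N$ to $f$, with ties broken by a fixed ordering. This gives property 1.

**The martingale.** Fix $f\in\mathcal F$. We construct random elements $f_0,\dots,f_K$ of $\mathcal F$ such that
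$$\mathbf Ef_0=f,\qquad\mathbf E\|f_0-f\|^2\le\epsilon^2,\qquad f_K\in\mathcal E.$$
For $k<K$, the element $f_k$ will be the midpoint of two elements $f_k^+,f_k^-\in\mathcal F$. A fresh fair sign chooses one of them as $f_{k+1}$.

In the ordinal case, take $U$ uniform on $[0,1)$ and set $f_0=2^{-K}\lfloor2^Kf+U\rfloor$. Then $f_0\in\mathcal F$, $\mathbf Ef_0=f$ and $|f_0-f|\le2^{-K}\le\epsilon$. Set
$$f_k^\pm=\phi_\pm\circ f_k,\qquad\phi_-(t)=\min(2t,1),\qquad\phi_+(t)=\max(2t-1,0).$$
The midpoint property is (4). The values of $f_k$ are multiples of $2^{k-K}$, so $f_K$ is an indicator.

In the convex case, $f$ is a finite convex combination of extreme points. Draw $2^K$ of them independently with these weights, and let $f_0$ be their average. Then $\mathbf E\|f_0-f\|^2\le2^{-K}D^2\le\epsilon^2$. Each $f_k$ is the average over a dyadic block of the draws, and $f_k^\pm$ are the averages over the two halves of that block.

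**The decomposition.** Let $\mathbf E_k$ denote conditional expectation given the initial randomization and the first $k$ signs. Define
$$u_k=\tfrac12(\pi f_k^++\pi f_k^-)-\pi f_k=\mathbf E_k\pi f_{k+1}-\pi f_k,$$
$$W=\pi f_0-\pi f+\sum_{k=0}^{K-1}u_k,\qquad v=f_K.$$
Taking expectations and telescoping gives $\mathbf EW=\mathbf E\pi v-\pi f$. Since $\mathbf Ev=f$, this is the identity in property 2.

Put $d_k=f_k-\pi f_k$, so that $\|d_k\|\le\epsilon$. Because $\mathbf E_kf_{k+1}=f_k$, we have $u_k=d_k-\mathbf E_kd_{k+1}$. Consequently,
$$W=(f_0-f)+(f-\pi f)-d_K+\sum_{k=0}^{K-1}\big(d_{k+1}-\mathbf E_kd_{k+1}\big).$$
The last sum consists of orthogonal martingale differences, each with second moment at most $\epsilon^2$. Therefore
$$(\mathbf E\|W\|^2)^{1/2}\le3\epsilon+\sqrt K\epsilon\le4\sqrt K\epsilon .$$

**Counting.** Let $\mathcal W$ be the set of all values of $W$, as $f$ and the auxiliary randomness vary. Such a value is determined by $\pi f$, $\pi f_0$, the $K$ signs, and the $K$ pairs $(\pi f_k^+,\pi f_k^-)$. In both cases this gives
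$$\log|\mathcal W|\le(2K+2)KH+K\log2\le5K^2H.$$

In the ordinal case there are fewer possibilities. The maps $\phi_\pm$ are $2$-Lipschitz, so
$$\|\pi f_k^\pm-\phi_\pm\circ\pi f_k\|\le\epsilon+2\epsilon.$$
Given $\pi f_k$, each of $\pi f_k^+$ and $\pi f_k^-$ therefore has at most $e^H$ possible values. The next sign then determines $\pi f_{k+1}$. Hence
$$\log|\mathcal W|\le2KH+K(2H+\log2)\le5KH.$$
Finally, $W$ is a sum of $K+1$ functions with values in $[-1,1]$. ∎

## 8 Proof of Theorem 1, Lower Bound

Let $J$ be a large integer, $m=2^J$ and $w=(J+1)m^2$. The partial order consists of $m$ groups. Group $l$ has a bottom element $a_l$, a top element $b_l$, and pairwise incomparable middle elements between them. For each $j=0,\dots,J$ it has $m2^{-j}$ middle elements of type $j$. The groups are stacked by the relations $b_l\prec a_{l+1}$.

The design repeats each $a_l$ and $b_l$ exactly $w$ times, and each element of type $j$ exactly $4^j$ times. The middle of a group carries $\sum_jm2^j\le2m^2$ observations. Thus $n\le4(J+1)m^3$ and $\log n\le CJ$. Write $\bar Y_x$ and $\bar\xi_x$ for the averages at an element $x$. In this section, losses and inner products are sums rather than averages.

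### 8.1 The minimax risk

Estimate $f^*$ by $\bar Y_x$ at the top and bottom elements. At a middle element $x$ of group $l$, use the median of $\bar Y_{a_l}$, $\bar Y_x$ and $\bar Y_{b_l}$.

Put $\delta_l=f^*(b_l)-f^*(a_l)$, so that $\sum_l\delta_l\le1$. The median is $1$-Lipschitz in the maximum norm. The error at $x$ is therefore at most
$$\max(|\bar\xi_{a_l}|,|\bar\xi_{b_l}|)+\min(|\bar\xi_x|,\delta_l).$$
For type $j$, its mean square is at most $4/w+2\min(4^{-j},\delta_l^2)$. The expected loss on group $l$ is thus at most
$$2+\frac{8m^2}w+2m\sum_{j=0}^J\min(2^{-j},2^j\delta_l^2)\le6+8m\delta_l.$$
Summing over $l$ gives $n\mathcal M_n\le14m$.

### 8.2 The risk of LS

Take $f^*=(l-\frac12)/m$ on group $l$. Call the group *quiet* if $|\widehat f-f^*|<1/(2m)$ at each of $b_{l-1},a_l,b_l,a_{l+1}$ that exists.

A group that is not quiet has one of these elements contributing at least $w/(4m^2)\ge J/4$ to the loss. Each element is charged by at most two groups. Hence
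$$\text{loss}\ge\tfrac J8\,\#\{\text{groups that are not quiet}\}. \tag{7}$$

On a quiet group, the constraints involving other groups or the bounds $0$ and $1$ are slack. So $\widehat f$ is a local, and hence global, minimizer over the isotonic cone of that group. This cone is invariant under adding constants. It follows that $\widehat f-f^*$ is the projection of the noise onto it.

Let $v$ equal $-1$ at $a_l$, $+1$ at $b_l$, and $\operatorname{sign}(\bar\xi_x)$ at each middle element $x$. It belongs to the cone, and its squared length is deterministic and at most $4w$. By (F2), a quiet group has loss at least $(Z_l)_+^2$, where $Z_l=\langle\xi,v\rangle/\|v\|$.

The variable $Z_l$ is a $1$-Lipschitz function of the noise, and
$$\mathbb EZ_l\ge\frac{\sqrt{2/\pi}\,\sum_{j=0}^Jm2^{-j}2^j}{2\sqrt w}=\sqrt{\frac{J+1}{2\pi}} .$$
For large $J$, Chebyshev's inequality gives $\Pr(Z_l\ge\sqrt J/4)\ge\frac12$. Combining the bound for quiet groups with (7),
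$$2\cdot\text{loss}\ge\tfrac J{16}\,\#\{l:Z_l\ge\sqrt J/4\}.$$
Thus $n\mathcal R_n\ge mJ/64$, and $\mathcal R_n/\mathcal M_n\ge cJ\ge c\log n$. ∎

## 9 Proof of Theorem 2, Upper Bound

We allow the net to be built under a dominating measure, as needed for Theorem 3. The quadratic penalty below is used in the manner of offset complexities [LRS15]. Write $\|\cdot\|_{\mathbb P}$ for the $L_2(\mathbb P)$ norm.

**Lemma 4.** *Let $\mathcal F$ be ordinal, with local entropy at most $H\le Cn\epsilon^2$ above scale $\epsilon$ in $L_2(\mu)$. Suppose that $\mathbb P\le B\mu$, where $B\ge1$. Let $\eta_i$ be independent random signs or standard Gaussians, independent of the sample. For $f^*\in\mathcal F$ and $0<\lambda\le1$,*
$$\Psi(\lambda):=\mathbb E\sup_{f\in\mathcal F}\big[\langle\eta,f-f^*\rangle_n-\lambda\|f-f^*\|_{\mathbb P}^2\big]\le C\Big(B\epsilon^2\Big(\log^2n+\frac{\log n}\lambda\Big)+\frac{\Gamma_n}n\Big).$$

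*Proof.* Apply Lemma 1 in $L_2(\mu)$. Since $H\ge1$, we have $\epsilon^2\ge c/n$ and $K\le C\log n$.

If $|u|\le1/t$, then $\mathbb Ee^{t\eta_1u(X_1)}\le\mathbb Ee^{t^2u(X_1)^2/2}\le1+t^2\|u\|_{\mathbb P}^2$. Bounding a maximum of exponentials by their sum and using Jensen's inequality, any finite class $\mathcal U$ of such functions satisfies
$$\mathbb E\max_{u\in\mathcal U}\big[\langle\eta,u\rangle_n-t\|u\|_{\mathbb P}^2\big]\le\frac{\log|\mathcal U|}{nt}. \tag{8}$$
We bound the three parts of
$$f-f^*=(\pi f-f^*)+\mathbf EW+\mathbf E(v-\pi v)$$
separately.

*The net.* We have $\|f-f^*\|_{\mathbb P}^2\ge\frac12\|\pi f-f^*\|_{\mathbb P}^2-B\epsilon^2$. By (8) with $t=\lambda/2$, the first part and the penalty together contribute at most $2KH/(n\lambda)+B\epsilon^2$.

*The martingale.* With $t=1/(K+1)$,
$$\langle\eta,\mathbf EW\rangle_n\le\max_{u\in\mathcal W}\big[\langle\eta,u\rangle_n-t\|u\|_{\mathbb P}^2\big]+16tBK\epsilon^2 .$$
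By (8), this part contributes at most $5K(K+1)H/n+16B\epsilon^2$.

*The indicators.* Put
$$\mathcal G=\{v-\pi v:v\in\mathcal E\},\qquad\Delta=\sup_{g\in\mathcal G}\|g\|_n^2,\qquad Q=\frac{\Gamma_n+\log|\mathcal N|}n.$$
The class $\mathcal G$ has at most $S(\mathcal C)|\mathcal N|$ restrictions to the sample. Conditioning on the sample and applying (F1) and Cauchy–Schwarz gives
$$\mathbb E\sup_{g\in\mathcal G}\langle\eta,g\rangle_n\le\sqrt{2Q\,\mathbb E\Delta}.$$
The same bound holds with $g^2$ in place of $g$, because $|g|\le1$. Symmetrization therefore gives $\mathbb E\Delta\le B\epsilon^2+2\sqrt{2Q\,\mathbb E\Delta}$, and so
$$\mathbb E\Delta\le2B\epsilon^2+8Q. \tag{9}$$
The last part thus contributes at most $C(B\epsilon^2+Q)$. Adding the three bounds proves the lemma. ∎

Now take $\mu=\mathbb P$, $B=1$ and $\epsilon^2=8\mathcal M_{\mathbb P}$. Lemma 2(a) verifies the hypothesis of Lemma 4. Define
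$$T_1=\sup_f\big[2\langle\xi,f-f^*\rangle_n-\tfrac14\|f-f^*\|_{\mathbb P}^2\big],$$
$$T_2=\sup_f\big[(\mathbb P-\mathbb P_n)(f-f^*)^2-\tfrac14\|f-f^*\|_{\mathbb P}^2\big].$$
Then $\mathbb ET_1=2\Psi(1/8)$ with Gaussian multipliers. By (F5) with $L=2$, $\mathbb ET_2\le4\Psi(1/16)$ with random signs.

For $u=\widehat f-f^*$, the inequality $\|u\|_n^2\le2\langle\xi,u\rangle_n$ and the definition of $T_2$ give
$$\|u\|_n^2\le T_1+\tfrac14\|u\|_{\mathbb P}^2,\qquad\|u\|_{\mathbb P}^2\le\|u\|_n^2+T_2+\tfrac14\|u\|_{\mathbb P}^2 .$$
Hence $\|u\|_{\mathbb P}^2\le2(T_1+T_2)$, and both risks obey the stated bound.

For the last assertion of the theorem, use LS over $\mathcal N$ and compare it with $\pi f^*$. The first inequality above acquires the extra term
$$\|\pi f^*-f^*\|_n^2-2\langle\xi,\pi f^*-f^*\rangle_n,$$
whose mean is at most $\epsilon^2$. The suprema now range over $\mathcal N$, so (8) and (F5) bound their means by $CKH/n\le C\mathcal M_{\mathbb P}\log n$. ∎

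## 10 Proof of Theorem 2, Lower Bound

Keep the net of Section 9, so that $\log|\mathcal N|\le C_1n\mathcal M_{\mathbb P}\log n$. We always have $\mathcal R_{\mathbb P}\ge\mathcal M_{\mathbb P}\ge c/n$ and $\Gamma_n\le n\log2$. The claim is therefore immediate if $n$ is bounded or if $\Gamma_n\le4C_1n\mathcal M_{\mathbb P}\log n$.

Assume from now on that $n$ is large and that the reverse inequality holds. Then $\log|\mathcal N|\le\Gamma_n/4$, and (9) gives $\mathbb E\Delta\le C\Gamma_n/n$.

### 10.1 A regression function at which the noise can be fitted

Partition $\mathcal C$ into the nonempty cells $\mathcal C_g=\{A:\pi1_A=g\}$. By Jensen's inequality and (F4),
$$\Gamma_n\le\log|\mathcal N|+\max_g\log\mathbb ES(\mathcal C_g)\le\frac{\Gamma_n}4+\frac{\max_g\mathbb E\log S(\mathcal C_g)}{\log2}.$$
So some deterministic cell has $\mathbb E\log S(\mathcal C_g)\ge\Gamma_n/2$. If $V$ is the largest number of sample points that this cell shatters, then
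$$\mathbb EV\ge\frac{\Gamma_n}{2\log(n+1)}.$$

Fix $A_0\in\mathcal C_g$. Take $f^*=a1_{A_0}$, where $a=c_1/\log n\le\frac12$ and $c_1$ is a small constant. Let
$$G=\|Y-f^*\|_n^2-\|Y-\widehat f\|_n^2 .$$
For $A\in\mathcal C_g$ we have $a1_A\in\mathcal F$ and $\|1_A-1_{A_0}\|_n^2\le4\Delta$. Consequently,
$$G\ge2a\max_{A\in\mathcal C_g}\langle\xi,1_A-1_{A_0}\rangle_n-4a^2\Delta .$$

On a shattered set of size $V$, choose $A$ to contain exactly the points with positive noise, using only the noise at those $V$ points. This shows that, given the design, the maximum has mean at least $V/(n\sqrt{2\pi})$. For $c_1$ small enough we obtain
$$\mathbb EG\ge\frac{ca\Gamma_n}{n\log n}-\frac{Ca^2\Gamma_n}n\ge\frac{c\,\Gamma_n}{n\log^2n}. \tag{10}$$

### 10.2 Fitting the noise forces an error

Define
$$\rho(t)=\begin{cases}0,&0\le t<a/2,\\ a,&a/2\le t<1,\\ 1,&t=1,\end{cases}\qquad\psi(t)=t-\rho(t).$$
For small $|s|$, the map $t\mapsto t+s\psi(t)$ is increasing on the finite set $\{0,1,\widehat f(X_1),\dots,\widehat f(X_n)\}$ and fixes $0$ and $1$. Linear interpolation extends it to a nondecreasing map of $[0,1]$.

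By (3), $\widehat f+s\,\psi\circ\widehat f$ therefore agrees on the sample with a member of $\mathcal F$. Differentiating the least squares criterion at $s=0$ gives, with $u=\widehat f-f^*$,
$$\langle\xi,\psi\circ\widehat f\rangle_n=\langle u,\psi\circ\widehat f\rangle_n .$$

Since $f^*$ takes only the values $0$ and $a$, we have $|\psi\circ\widehat f|\le|u|$ pointwise. The difference $u-\psi\circ\widehat f=\rho\circ\widehat f-f^*$ vanishes where $|u|<a/2$. Elsewhere its absolute value is at most $2|u|\le4u^2/a$. Hence
$$G=2\langle\xi,u\rangle_n-\|u\|_n^2\le\Big(1+\frac8a\max_i|\xi_i|\Big)\|u\|_n^2 .$$

Using $\|u\|_n\le1$ and $\mathbb E(\max_i|\xi_i|-4\sqrt{\log n})_+\le2n^{-7}$, we get
$$\mathbb EG\le C\log^{3/2}n\cdot\mathbb E\|u\|_n^2+Cn^{-7}\log n .$$
The family $\mathcal C$ contains $\emptyset$ and $\mathcal X$, so $\Gamma_n\ge\log2$. For large $n$, the last term is thus negligible compared with (10). We conclude that
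$$\mathbb E\|u\|_n^2\ge\frac{c\,\Gamma_n}{n\log^{7/2}n}.$$
Together with $\mathcal R_{\mathbb P}\ge\mathcal M_{\mathbb P}$, this proves the lower bound. ∎

## 11 Proof of Theorem 3

Let $\mathbb P=p^*\mu$, so that $\mathbb P\le B\mu$, and put $\Lambda=\log(Bn)\ge1$. For $p\in\mathcal P$, define
$$\tilde p=\max(p,1/n),\qquad g_p=\frac{\log(n\tilde p)}\Lambda,\qquad\ell_p=\log\frac{\tilde p+p^*}{2p^*},$$
the last on $\{p^*>0\}$. By (3), $g_p\in\mathcal F$. Since $\tilde p=e^{\Lambda g_p}/n$, the value $\ell_p(x)$ is a $\Lambda$-Lipschitz function of $g_p(x)$. Concavity of the logarithm gives $\ell_p\ge\frac12\log(p/p^*)$, so $\mathbb P_n\ell_{\widehat p}\ge0$.

**The mean.** Put $q=(\tilde p+p^*)/2$. We use $\log x\le2(\sqrt x-1)$ and $|\sqrt q-\sqrt{p^*}|\ge\frac14|\sqrt{\tilde p}-\sqrt{p^*}|$. We also use
$$\int(\sqrt{\tilde p}-\sqrt{p^*})^2d\mu\ge h^2(p,p^*)-\frac1n,$$
which follows from the triangle inequality. These give
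$$\mathbb P\ell_p\le\int q\,d\mu-1-\int(\sqrt q-\sqrt{p^*})^2d\mu\le\frac1n-\frac{h^2(p,p^*)}{16}. \tag{11}$$

**The variance.** For $s,t\in[1/n,B]$,
$$t\log^2(s/t)\le16\Lambda^2(\sqrt s-\sqrt t)^2.$$
Indeed, if $s\ge t/4$, then $|\log(s/t)|\le4|\sqrt{s/t}-1|$. Otherwise $t\le4(\sqrt s-\sqrt t)^2$ and $|\log(s/t)|\le\Lambda$.

Apply this with $s=\tilde p$ and $t=\max(p^*,1/n)\ge p^*$. Truncation from below does not increase the distance between square roots, so
$$\|g_p-g_{p^*}\|_{\mathbb P}^2\le32h^2(p,p^*). \tag{12}$$

**Conclusion.** By (11), (12) and $\mathbb P_n\ell_{\widehat p}\ge0$,
$$\frac{h^2(\widehat p,p^*)}{32}\le\frac1n+\sup_{p\in\mathcal P}\Big[(\mathbb P_n-\mathbb P)\ell_p-\frac{\|g_p-g_{p^*}\|_{\mathbb P}^2}{1024}\Big].$$
By (F5), the supremum has mean at most $2\Lambda\Psi(1/(2048\Lambda))$, where $\Psi$ is centered at $g_{p^*}$. Lemmas 2(b) and 4 bound this by
$$C_B\Big(\epsilon^2\log^3n+\frac{\Gamma_n\log n}n\Big),\qquad\epsilon^2=1536\mathcal M_{h^2}+\frac1n .\qquad∎$$

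## 12 Proof of Theorem 4 and Corollary 1

### 12.1 The upper bound

If $D<\tau$, then $\mathcal R^*\le D^2\le C\mathcal M_n$ by Lemma 2(a). Otherwise Lemma 3 applies to LS over every submodel containing $f^*$. Since always $\mathcal R^*\le D^2$, we may replace $\omega$ by $\min(\omega,D^2)$. Corollary 1 follows from this bound, (6) and $D\le1$.

### 12.2 The lower bound

Taking $\mathcal G=\mathcal F$ gives $\mathcal R^*\ge\mathcal M_n$. We may therefore assume that $\min(\omega,D^2)\ge C_2\epsilon^2$, where $\epsilon^2=8\mathcal M_n$ and $C_2$ is a large constant. Lemma 2(a) then gives $\tau\le C\epsilon$.

Choose $g\in\mathcal F$ such that
$$T=\{v\in\mathcal E:\|v-g\|_n\le\epsilon\},\qquad Z=\sup_{v\in T}\langle\xi,v-g\rangle_n$$
satisfy $\mathbb EZ\ge\omega/2$. By (F1), $\operatorname{Var}Z\le\tau^2\epsilon^2\le C\epsilon^4$. For $C_2$ large, it follows that $\Pr(Z\ge\omega/4)\ge3/4$.

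Put $r=\frac12\min(\sqrt\omega,D)\ge2\epsilon$. Some point of $\mathcal F$ is at distance at least $D/2$ from $g$. By convexity there is $f^*\in\mathcal F$ with $\|f^*-g\|_n=r$. Let $\mathcal G$ be the closed convex hull of $T\cup\{f^*\}$.

With probability at least $1/4$, both $Z\ge\omega/4$ and $\langle\xi,g-f^*\rangle_n\ge0$. On this event, suppose that $\|\widehat f-f^*\|_n<r/2$.

All points of the closed convex hull of $T$ are at distance between $r/2$ and $3r/2$ from $f^*$. Hence, in the open ball of radius $r/2$, the set $\mathcal G-f^*$ coincides with the cone that it generates. So $\widehat f-f^*$ is the projection of $\xi$ onto that cone. By (F2),
$$\|\widehat f-f^*\|_n\ge\frac{\omega/4}{3r/2}\ge\frac{2r}3,$$
a contradiction. Thus $\mathcal R^*\ge r^2/16=\min(\omega,D^2)/64$. ∎

## Supplementary

### A. Proof of Lemma 2

(a) The class is closed under contraction toward some point. This point is $0$ in the ordinal case and any point of $\mathcal F$ in the convex case. So $\mathcal F$ contains two elements at distance $\frac12\min(D,\tau)$, and Le Cam's two-point bound gives the first claim.

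Now take $N\ge2$ elements that are $\rho$-separated in a ball of radius $3\rho$, and contract them by the factor $\epsilon/\rho$. Their mutual distances lie in $[\epsilon,6\epsilon]$, so their divergences are at most $18\epsilon^2/\tau^2$. Since $\mathcal M=\epsilon^2/8$, (F3) gives $\log N\le36\epsilon^2/\tau^2+2$.

(b) Take $N$ such elements in $L_2(\mu)$. Their means lie in an interval of length $6\rho$. At least $N/12$ of them therefore have means in a common interval of length $\rho/2$. To each of these associate
$$p_f=1+\frac\epsilon{2\rho}\Big(f-\int f\,d\mu\Big).$$
These densities take values in $[\frac12,\frac32]$ and belong to $\mathcal P$ by (3). Their mutual $L_2(\mu)$ distances lie in $[\epsilon/4,3\epsilon]$.

For densities with values in this range, $h^2(p,q)\ge\|p-q\|^2/12$ and $\mathrm{KL}(p,q)\le2\|p-q\|^2$. Apply (F3) with $\delta^2=\epsilon^2/192$ and $\kappa=18n\epsilon^2$. As $\mathcal M_{h^2}\le\epsilon^2/1536$, we obtain $\log(N/12)\le36n\epsilon^2+2$. ∎

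### B. Isotonic regression without a range constraint

Let $\Pi$ be the projection onto the isotonic cone. It preserves the pointwise order and commutes with adding constants, and $\widehat f$ is the truncation of $\Pi Y$ to $[0,1]$ [RWD88]. Hence $\Pi\xi\le\Pi Y\le1+\Pi\xi$, and so $|\Pi Y-\widehat f|\le|\Pi\xi|$ pointwise.

Let $k$ be the largest size of an antichain among the distinct design points. By Dilworth's theorem, the observations split into $k$ chains. The monotone cone in $\mathbb R^j$ has statistical dimension $\sum_{i\le j}1/i\le\log(ej)$ [ALMT14]. The isotonic cone is contained in a product of $k$ such cones, so by concavity of the logarithm,
$$\mathbb E\|\Pi\xi\|_n^2\le\sigma^2\frac kn\log\frac{en}k .$$

On an antichain the values of $f^*$ can be chosen freely in $[0,1]$: put $1$ strictly above it and $0$ at all remaining points. For $\sigma\le1$, the resulting $k$ independent bounded normal mean problems give $\mathcal M_n\ge c\sigma^2k/n$. Therefore $\mathbb E\|\Pi\xi\|_n^2\le C\mathcal M_n\log(e/\mathcal M_n)$, which proves the claim in Remark 1. ∎

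## References

[ALMT14] D. Amelunxen, M. Lotz, M. McCoy and J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3, 2014.

[AMS03] S. Artstein, V. Milman and S. Szarek. More on the duality conjecture for entropy numbers. *C. R. Acad. Sci. Paris* 336, 2003.

[BM93] L. Birgé and P. Massart. Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields* 97, 1993.

[BLM00] S. Boucheron, G. Lugosi and P. Massart. A sharp concentration inequality with applications. *Random Structures Algorithms* 16, 2000.

[BLM13] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[C14] S. Chatterjee. A new perspective on least squares under convex constraint. *Ann. Statist.* 42, 2014.

[CGS18] S. Chatterjee, A. Guntuboyina and B. Sen. On matrix estimation under monotonicity constraints. *Bernoulli* 24, 2018.

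[DZ20] H. Deng and C.-H. Zhang. Isotonic regression in multi-dimensional spaces and graphs. *Ann. Statist.* 48, 2020.

[FMR19] N. Flammarion, C. Mao and P. Rigollet. Optimal rates of statistical seriation. *Bernoulli* 25, 2019.

[H21] Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. *Ann. Statist.* 49, 2021.

[HWCS19] Q. Han, T. Wang, S. Chatterjee and R. Samworth. Isotonic regression in general dimensions. *Ann. Statist.* 47, 2019.

[KDR19] G. Kur, Y. Dagan and A. Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

[KGGS24] G. Kur, F. Gao, A. Guntuboyina and B. Sen. Convex regression in multidimensions: suboptimality of least squares estimators. *Ann. Statist.* 52, 2024.

[KPR23] G. Kur, E. Putterman and A. Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. *NeurIPS*, 2023.

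[LRS15] T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.

[MZ03] R. Meir and T. Zhang. Generalization error bounds for Bayesian mixture algorithms. *J. Mach. Learn. Res.* 4, 2003.

[MS00] V. Milman and S. Szarek. A geometric lemma and duality of entropy numbers. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1745, 2000.

[N23] M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. *IEEE Trans. Inform. Theory* 69, 2023.

[P81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–81.

[PN24] A. Prasadan and M. Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911.

[RWD88] T. Robertson, F. Wright and R. Dykstra. *Order Restricted Statistical Inference*. Wiley, 1988.

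[VC71] V. Vapnik and A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16, 1971.

[YB99] Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27, 1999.

[Z13] L. Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. *Ann. Statist.* 41, 2013.
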